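\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
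\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Ld}{\dot{\mathbf{L}}^2}
\newcommand{\Hd}{\dot{\mathbf{H}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[The optimal mesh size for certifying smoothness]
{The optimal mesh size at which a bounded numerical solution certifies smoothness for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fine the mesh must be for a bounded finite element solution of the three-dimensional Navier--Stokes equations to imply that the exact solution is smooth. If the numerical solution is bounded by $M$ in $L^\infty(0,T;L^4)$ and in the energy norm, then a mesh size $\exp(-CM^6)$ suffices, in place of the known $\exp(-CM^{900})$. A corresponding condition holds for every Serrin norm $L^s(0,T;L^q)$ with $q>3$. When a force is allowed, these conditions are optimal up to the constant in the exponential: on coarser meshes the numerical solution can stay bounded while the exact solution blows up. A polynomially small mesh size nevertheless suffices if the bound persists under small perturbations of the force, and it suffices in probability if the force is perturbed at random.
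\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations are the standard model of viscous incompressible flow, and most information about particular three-dimensional flows comes from computation. Weak solutions exist for all time \cite{Hopf,Leray}, but their smoothness cannot be taken for granted. A solution that is driven by a smooth force and blows up in finite time was recently constructed by OpenAI \cite{OpenAI}, and Lei and Ren \cite{LR} have given a self-contained proof.

The classical error analysis of finite element methods, such as \cite{HR82}, starts from a smooth exact solution. The reverse inference, from a computation to the existence of a smooth solution, goes back to \cite{BPS,HR86}. Tests based on the residual of an approximate solution were developed in \cite{CCRT,DR} and, for finite elements on the torus, in \cite{BGT}. Li \cite{Li} proved that in a convex polyhedron it is enough to know the size of the numerical solution. If one finite element solution is bounded by $M$ in $L^\infty(0,T;L^4)$, the initial value is bounded by $M$ in $H^2$, and the mesh sizes are below $\exp(-C\mu^{-897}M^{900})$, then the exact solution is smooth. He raised the possibility of better thresholds. For mollified equations in $\R^3$ with resolution $\varepsilon$ and an $L^\infty$ bound $M$, Pham \cite{Pham} obtained the condition $\varepsilon\le cM^{-1}\exp(-C\|\bu^0\|_{L^2}^4M^2)$, and noted that scaling alone suggests $\varepsilon\le cM^{-1}$. This leaves the question of how fine the mesh really has to be, and in particular whether a power of $1/M$ is enough.

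We study this question in the setting of \cite{Li}, that is, for
\begin{align}
&\partial_t\bu+\bu\cdot\nabla\bu-\mu\Delta\bu+\nabla p=\bff, \label{NS1}\\
&\nabla\cdot\bu=0 \label{NS2}
\end{align}
in a convex polyhedron $\Omega\subset\R^3$, with $\bu=\mathbf 0$ on $\partial\Omega$ and $\bu(\cdot,0)=\bu^0$, and for the same linearized finite element method. First, we lower the exponent $\mu^{-897}M^{900}$ to $\mu^{-6}M^6$ and extend the theorem to the critical Serrin norms and to $H^1$ data. Second, we prove that the new exponent is optimal for the equations with a force. For every sufficiently fine mesh we construct data, well resolved by that mesh, whose exact solution blows up while the numerical solution stays bounded. Third, we show that the exponential disappears when the force is slightly perturbed.

\section{Notations and main results}

Let $\dot{\mathbf D}$ be the space of divergence-free fields in $C_0^\infty(\Omega)^3$, let $\Ld$ and $\Hd^1$ be its closures in $L^2$ and $H^1$, and let $\Hd^2=\Hd^1\cap H^2(\Omega)^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$. For functionals on $\Hd^1$, the norms dual to $\|\nabla\cdot\|$ and $\|\cdot\|_{H^1}$ are denoted by $\|\cdot\|_{\dot H^{-1}}$ and $\|\cdot\|_{H^{-1}}$. We abbreviate $L^s(0,T;X)$ to $L^sX$ when the time interval is clear. Let $P$ be the orthogonal projection onto $\Ld$ and let $A=-P\Delta$ be the Stokes operator. By \cite{Dauge}, $D(A)=\Hd^2$ and $\|\bv\|_{H^2}\le C\|A\bv\|$.

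We always assume $\bu^0\in\Hd^1$ and $\bff\in L^2L^2$. A \emph{strong solution} on $[0,T]$ is a solution in $H^1(0,T;\Ld)\cap L^2(0,T;\Hd^2)$. It is standard \cite{Temam} that a strong solution is unique, exists for a short time, and can be continued as long as $\|\nabla\bu\|$ stays bounded. If $\bu^0\in\Hd^2$ and $\partial_t\bff\in L^2L^2$, then it has the regularity asserted in \cite{Li}:
\begin{equation}\label{reg}
\bu\in L^\infty(0,T;\Hd^2),\qquad \partial_t\bu\in L^\infty(0,T;\Ld).
\end{equation}

As in \cite{Li}, we use an inf-sup stable, conforming and exactly divergence-free finite element pair on quasi-uniform tetrahedral meshes of size $h$. The discretely divergence-free velocities thus form a subspace $\mathring{\mathbf X}_h\subset\Hd^1$, and the Ritz projection $R_h:\Hd^1\to\mathring{\mathbf X}_h$ satisfies
\begin{equation}\label{Ritz}
\|\bv-R_h\bv\|\le Ch\|\nabla\bv\|\quad(\bv\in\Hd^1),\qquad
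\|\nabla(\bv-R_h\bv)\|\le Ch\|A\bv\|\quad(\bv\in\Hd^2).
\end{equation}
We take the velocities to be piecewise polynomials of degree at most $r$. Apart from inverse inequalities, this is used only in Lemma \ref{seed}.

Let $t_n=n\tau$, $T=N\tau$ and $D_\tau g^n=(g^n-g^{n-1})/\tau$, and let $\bff^n$ be the mean of $\bff$ over $(t_{n-1},t_n)$. Starting from $\bu_h^0=R_h\bu^0$, we define $\bu_h^n\in\mathring{\mathbf X}_h$ by
\begin{equation}\label{FEM}
(D_\tau\bu_h^n,\bv_h)+(\bu_h^{n-1}\cdot\nabla\bu_h^n,\bv_h)+\mu(\nabla\bu_h^n,\nabla\bv_h)=(\bff^n,\bv_h)
\quad\forall\,\bv_h\in\mathring{\mathbf X}_h,
\end{equation}
and set $\bu_{h,\tau}=\bu_h^n$ on $(t_{n-1},t_n]$. For $\bff=\mathbf 0$ this is the scheme of \cite{Li} with the pressure eliminated. The mesh and the data will be measured by
\[
\delta=h+\sqrt{\mu\tau},\qquad G=\mu^{-2}\|\nabla\bu^0\|^2+\mu^{-3}\|\bff\|_{L^2L^2}^2 .
\]
Throughout, $3<q\le\infty$ unless stated otherwise, and $s\in[2,\infty)$ is given by $2/s+3/q=1$.

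\begin{theorem}\label{THM1}
Let
\[
\Lambda_q=\min\Big\{\mu^{1-s}\|\bu_{h,\tau}\|_{L^sL^q}^s,\ \
\mu^{-1-s/2}\|\bu_{h,\tau}\|_{L^\infty L^q}^{s/2}\|\nabla\bu_{h,\tau}\|_{L^2L^2}^2\Big\}.
\]
There is a constant $C_1$, depending only on $q$, $\Omega$ and the finite element family, such that if
\begin{equation}\label{cond}
\delta\,G\le\exp\big(-C_1(1+\Lambda_q)\big),
\end{equation}
then \eqref{NS1}--\eqref{NS2} has a unique strong solution on $[0,T]$, and
\begin{equation}\label{err}
\|\bu-\bu_{h,\tau}\|_{L^\infty L^2}^2\le\mu^2\delta^2G\exp\big(C_1(1+\Lambda_q)\big).
\end{equation}
\end{theorem}

\begin{remark}
Let $\bff=\mathbf 0$ and $\|\bu_{h,\tau}\|_{L^\infty L^4}+\|\bu^0\|_{H^1}\le M$. Since $2\mu\|\nabla\bu_{h,\tau}\|_{L^2L^2}^2\le\|\bu_h^0\|^2$, we have $\Lambda_4\le C\mu^{-6}M^6$. Hence \cite[Theorem 2.1]{Li} holds, for every $T$, as soon as
\[
h+\sqrt{\mu\tau}\le\exp\big(-C(1+M/\mu)^6\big).
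\]
For $q=\infty$ and $\mu=1$ we get $\Lambda_\infty\le\|\bu_h^0\|^2\|\bu_{h,\tau}\|_{L^\infty L^\infty}$, which corresponds to the square root of the exponent in \cite{Pham}.
\end{remark}

Replacing $\bu$, $\bff$, $\tau$ by $\mu^{-1}\bu(x,t/\mu)$, $\mu^{-2}\bff(x,t/\mu)$, $\mu\tau$ makes the viscosity equal to one and preserves $\delta$, $G$ and $\Lambda_q$. \emph{From now on $\mu=1$.}

\begin{theorem}\label{THM2}
There are constants $c_2\in(0,1/e)$ and $C_2$, depending only on $\Omega$ and the finite element family, with the following property. Let $0<\ell\le c_2$, take any mesh and any time step with $\delta\le c_2\ell$, and put $\Theta=\log(\ell/\delta)$. Then there exist $T=N\tau\le C_2\ell^2\Theta$, $\bu^0\in\dot{\mathbf D}$ and $\bff\in H^1(0,T;\Ld)$ with
\[
\|\bu^0\|_{H^2}+\|\bff\|_{L^\infty L^2}\le C_2\ell^{-3/2},\qquad
\|\partial_t\bff\|_{L^2L^2}^2\le C_2\ell^{-5}\Theta,\qquad G\le C_2\ell^{-1}\Theta,
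\]
such that the numerical solution satisfies
\[
\|\nabla\bu_{h,\tau}\|_{L^\infty L^2}\le C_2\ell^{-1/2},\qquad
\|\bu_{h,\tau}\|_{L^\infty L^q}\le C_2\ell^{3/q-1}\quad\text{for all }2\le q\le\infty,
\]
whereas the exact solution blows up: $\|\bu(t)\|_{L^\infty}\to\infty$ as $t\uparrow T_*$, for some $T_*\le T$.
\end{theorem}

In this example both quantities in the definition of $\Lambda_q$ are at most $C\Theta$, while $\delta G\le C_2\Theta e^{-\Theta}$. Thus \eqref{cond} is optimal for every $q$, up to the value of $C_1$. For the norm used in \cite{Li} this reads as follows.

\begin{corollary}\label{COR}
Consider the assertion that a solution with regularity \eqref{reg} exists whenever
\begin{equation}\label{boundM}
\|\bu_{h,\tau}\|_{L^\infty L^4}+\|\nabla\bu_{h,\tau}\|_{L^2L^2}
+\log\big(2+\|\bu^0\|_{H^2}+\|\bff\|_{H^1(0,T;L^2)}\big)\le M .
\end{equation}
There are $c,C>0$ such that, for all large $M$, the assertion is true for every pair $(h,\tau)$ with $\delta\le\exp(-CM^6)$, and false for every pair with $\exp(-cM^6)\le\delta\le cM^{-4}$.
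\end{corollary}

\begin{proof}
Under \eqref{boundM} we have $\Lambda_4\le M^6$ and $G\le e^{2M}$, so Theorem \ref{THM1} gives the first claim. For the second, apply Theorem \ref{THM2} with $\ell=(3C_2/M)^4$, so that $\Theta\le cM^6$. The three terms in \eqref{boundM} are at most $M/3$, $(C_2^3\ell\Theta)^{1/2}\le C\sqrt c\,M$ and $C\log M$.
\end{proof}

\begin{remark}
In \cite[Remark 2.3]{Li} the theorem is stated with a force, with $M$ bounding $\|\bu_{h,\tau}\|_{L^\infty L^4}$, $\|\bu^0\|_{H^2}$, $\|\bff\|_{L^2L^2}$, $\|\bff\|_{L^\infty L^2}$ and $\|\partial_t\bff\|_{L^2L^2}$. By Theorem \ref{THM1} and the energy inequality, this version holds for $\delta\le\exp(-CM^6)$. By Theorem \ref{THM2} with $\ell=c_2$, it fails for $\exp(-cM^2)\le\delta\le c$. So it admits no polynomial threshold, either for $h$ or for $\tau$. In that normalization we do not close the gap between $M^2$ and $M^6$.
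\end{remark}

The last theorem recovers a polynomial threshold by perturbing the force in finitely many directions.

\begin{theorem}\label{THM3}
Let $M>0$ and $M_1=1+G+M^{s/2}$. There is a constant $C_3$, depending only on $q$, $\Omega$ and the finite element family, such that if
\[
\varepsilon:=C_3\,\delta\,M_1^2(1+G)\le1,
\]
then there is a subspace $\cF\subset L^2(0,T;\Ld)$ of dimension $d\le C_3M_1^3(1+M_1^2T)$, given explicitly in Section \ref{sec5}, with the following properties. Let $\mathcal S$ be the set of $\bg\in\cF$ for which the numerical solution with force $\bff+\bg$ satisfies $\|\bu_{h,\tau}\|_{L^\infty L^q}\le M$. Let $\mathcal R$ be the set of $\bg\in\cF$ for which a strong solution with force $\bff+\bg$ exists on $[0,T]$.
\begin{enumerate}
\item[(i)] If $\mathcal S$ contains all $\bg\in\cF$ with $\|\bg\|_{L^2L^2}\le\varepsilon$, then the unperturbed problem has a strong solution on $[0,T]$.
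\item[(ii)] If $\bg$ is uniformly distributed in the centered ball of radius $\sigma\in(\varepsilon,1]$ in $\cF$, then
\[
\mathbb P(\bg\in\mathcal R)\ge\mathbb P(\bg\in\mathcal S)-d\,\varepsilon/\sigma .
\]
\end{enumerate}
\end{theorem}

For example, if $\bff=\mathbf 0$, $q=4$ and $1+\|\bu^0\|_{H^1}\le M$, then $\varepsilon\le C(h+\sqrt\tau)M^{10}$.

\begin{remark}
Theorems \ref{THM1} and \ref{THM3} include the case $\bff=\mathbf 0$. The proof of Theorem \ref{THM2} needs a force, and we do not know whether \eqref{cond} is optimal without one. That proof uses two external results, stated in Section \ref{sec4}: the blowup theorem of \cite{OpenAI,LR} and the unstable vortex ring of \cite{ABC}. The endpoint $q=3$ is not treated here.
\end{remark}

\section{Proof of Theorem \ref{THM1}}\label{sec3}

We denote by $c$ and $C$ positive constants independent of $h$, $\tau$, $T$ and the data; further dependence is shown by subscripts. The Poincar\'e inequality on $\Omega$ is not used in the lemmas of this section, so their constants do not change when the domain and the mesh are dilated together. We write
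\[
\cN(\bv)=\partial_t\bv+A\bv+P(\bv\cdot\nabla\bv),
\]
regarded as a functional on $\Hd^1$ if $\bv(t)$ is only in $\Hd^1$. The equations then read $\cN(\bu)=P\bff$.

\subsection{Estimates for the numerical solution}

Define $A_h$ on $\mathring{\mathbf X}_h$ by $(A_h\bv_h,\bw_h)=(\nabla\bv_h,\nabla\bw_h)$, and let $P_h$ be the $L^2$ projection onto $\mathring{\mathbf X}_h$. There is a constant $C_0$ such that
\begin{equation}\label{Sob}
\|\bv\|_{L^6}\le C_0\|\nabla\bv\|,\qquad \|\nabla\bv\|_{L^6}\le C_0\|A\bv\|,\qquad
\|\nabla\bv_h\|_{L^6}\le C_0\|A_h\bv_h\|
\end{equation}
on $\Hd^1$, $\Hd^2$ and $\mathring{\mathbf X}_h$, respectively. For the last inequality (cf.\ \cite{HR82}), let $\bv=A^{-1}A_h\bv_h$, so that $\bv_h=R_h\bv$, and let $\pi$ be the elementwise mean. The inverse inequality and \eqref{Ritz} give
\[
\|\nabla\bv_h\|_{L^6}\le Ch^{-1}\|\nabla\bv_h-\pi\nabla\bv\|+\|\nabla\bv\|_{L^6}\le C\|A\bv\|=C\|A_h\bv_h\|.
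\]
We also use $\|\bv\|_{L^3}^2\le C_0\|\bv\|\|\nabla\bv\|$ without comment.

Put $\epsilon_0=1/(8C_0)$ and
\[
\kappa(\bv)=\min\{k\ge0:\ \|(|\bv|-k)_+\|_{L^3}\le\epsilon_0\}.
\]
H\"older's inequality gives
\begin{equation}\label{split}
\big\||\bv||\bw|\big\|\le\kappa(\bv)\|\bw\|+\epsilon_0\|\bw\|_{L^6}.
\end{equation}
Since $\|(|\bv|-k)_+\|_{L^3}^3\le k^{3-q}\|\bv\|_{L^q}^q$ for finite $q$, and in particular for $q=6$, we have
\begin{equation}\label{kappa}
\kappa(\bv)\le C\|\bv\|_{L^q}^{s/2},\qquad \kappa(\bv)\le C\|\nabla\bv\|^2 ;
\end{equation}
the case $q=\infty$ is trivial. Set
\[
\kappa_n=\kappa(\bu_h^n),\qquad \Lambda=\sum_{n=1}^N\tau\kappa_n^2,\qquad
E=G+\sum_{n=1}^N\tau\kappa_{n-1}^2\|\nabla\bu_h^n\|^2 .
\]
Using the first bound in \eqref{kappa} twice, or each bound once, we obtain $\Lambda\le C\Lambda_q$.

The scheme reads $D_\tau\bu_h^n+A_h\bu_h^n=P_h(\bff^n-\bu_h^{n-1}\cdot\nabla\bu_h^n)$, and
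\begin{equation}\label{conv}
\|\bu_h^{n-1}\cdot\nabla\bu_h^n\|\le\kappa_{n-1}\|\nabla\bu_h^n\|+\tfrac18\|A_h\bu_h^n\|
\end{equation}
by \eqref{split}. Taking the squared norm of both sides of the scheme therefore gives
\begin{equation}\label{H1step}
D_\tau\|\nabla\bu_h^n\|^2+Y_n+\tfrac12\|A_h\bu_h^n\|^2\le3\|\bff^n\|^2+3\kappa_{n-1}^2\|\nabla\bu_h^n\|^2,
\end{equation}
where $Y_n=\|D_\tau\bu_h^n\|^2+\tau\|\nabla D_\tau\bu_h^n\|^2$. Summation yields
\begin{equation}\label{H1sum}
\max_{0\le n\le N}\|\nabla\bu_h^n\|^2+\sum_{n=1}^N\tau\big(Y_n+\|\bu_h^{n-1}\cdot\nabla\bu_h^n\|^2\big)\le CE .
\end{equation}

Let $\tilde\bu_h$ be the piecewise linear interpolant in time of the $\bu_h^n$, and let $\bff_\tau=\bff^n$ on $(t_{n-1},t_n]$. Let $\by$ solve $\partial_t\by+A\by=P(\bff-\bff_\tau)$ with $\by(0)=\bu^0-\bu_h^0$. We define a reconstruction and its residual by
\[
\hat\bu=\tilde\bu_h+\by,\qquad \brho=\cN(\hat\bu)-P\bff .
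\]
Note that $\hat\bu(0)=\bu^0$, and that $\hat\bu$ on $[0,t_n]$ depends only on the data up to time $t_n$.

\begin{lemma}\label{recon}
There is $c_0>0$ such that if $\delta E\le c_0$, then
\begin{gather*}
\|\nabla\hat\bu\|_{L^\infty L^2}^2\le CE,\qquad
\|\hat\bu-\bu_{h,\tau}\|_{L^\infty L^2}^2\le C\delta^2E,\qquad
\|\hat\bu-\bu_{h,\tau}\|_{L^\infty L^3}\le\epsilon_0,\\
\|\brho\|_{L^2\dot H^{-1}}^2\le C\delta^2(E+\Lambda G).
\end{gather*}
\end{lemma}

\begin{proof}
Testing the equation for $\by$ with $\partial_t\by$ gives $\|\nabla\by\|_{L^\infty L^2}^2+\|\partial_t\by\|_{L^2L^2}^2\le CG$. The primitive $\Phi(t)=\int_0^t(\bff-\bff_\tau)\dd t'$ vanishes at every $t_n$, so $\|\Phi\|_{L^\infty L^2}^2\le\tau G$ and $\|\Phi\|_{L^2L^2}^2\le\tau^2G$. Now test with $\by$ and write
$\int_0^t(\bff-\bff_\tau,\by)\dd t'=(\Phi(t),\by(t))-\int_0^t(\Phi,\partial_t\by)\dd t'$.
Since $\|\by(0)\|^2\le Ch^2G$, we obtain
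\begin{equation}\label{yest}
\|\by\|_{L^\infty L^2}^2+\|\nabla\by\|_{L^2L^2}^2\le C\delta^2G .
\end{equation}
On $(t_{n-1},t_n]$ we have $\bz:=\hat\bu-\bu_h^n=\by-(t_n-t)D_\tau\bu_h^n$. The first two estimates now follow from \eqref{H1sum}. They give $\|\bz\|_{L^3}^2\le C\delta E$, hence the third.

For $\bv\in\Hd^1$, subtracting \eqref{FEM} with $\bv_h=R_h\bv$ gives
\begin{equation}\label{resid}
\begin{aligned}
\langle\brho,\bv\rangle={}&(D_\tau\bu_h^n+\bu_h^{n-1}\cdot\nabla\bu_h^n-\bff^n,\bv-R_h\bv)
+(\nabla(\tilde\bu_h-\bu_h^n),\nabla\bv)\\
&+(\bu_h^n,\bu_h^{n-1}\cdot\nabla\bv)-(\hat\bu,\hat\bu\cdot\nabla\bv).
\end{aligned}
\end{equation}
By \eqref{Ritz} and \eqref{H1sum}, the first line contributes at most $C\delta^2E$ to $\|\brho\|_{L^2\dot H^{-1}}^2$. The second line is bounded by $\|\nabla\bv\|$ times
\[
\big\||\bu_h^n|\big(2|\bz|+\tau|D_\tau\bu_h^n|\big)+|\bz|^2\big\|
\le C\kappa_n\big(\|\by\|+\tau\|D_\tau\bu_h^n\|\big)+C\big(\|\nabla\by\|+\tau\|\nabla D_\tau\bu_h^n\|\big).
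\]
Since $\tau\kappa_n^2\le C\tau E^2\le C$, the last estimate follows from \eqref{H1sum} and \eqref{yest}.
\end{proof}

\subsection{Existence of the exact solution}

\begin{lemma}\label{compare}
Let $\delta E\le c_0$. Let $\bu$ be a strong solution with initial value $\bu^0$ and force $\bff+\bg$ on a subinterval $[0,T']$, and put $\be=\bu-\hat\bu$. For almost every $t\in(t_{n-1},t_n)\cap(0,T')$,
\begin{equation}\label{L2err}
\ddt\|\be\|^2+\|\nabla\be\|^2\le4\min\{\kappa_n,\kappa(\bu)\}^2\|\be\|^2+4\|\brho\|_{\dot H^{-1}}^2+2(\bg,\be).
\end{equation}
If moreover $\|\be(t)\|_{L^3}\le\epsilon_0$, then
\begin{equation}\label{H1u}
\ddt\|\nabla\bu\|^2\le3\|\bff+\bg\|^2+3\kappa_n^2\|\nabla\bu\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The error satisfies
\begin{equation}\label{erreq}
\partial_t\be+A\be+P(\bu\cdot\nabla\be+\be\cdot\nabla\hat\bu)=P\bg-\brho .
\end{equation}
When this is tested with $\be$, the nonlinear terms give $-(\hat\bu,\be\cdot\nabla\be)$, which also equals $-(\bu,\be\cdot\nabla\be)$. By \eqref{split} and Lemma \ref{recon}, its modulus is at most $\min\{\kappa_n,\kappa(\bu)\}\|\be\|\|\nabla\be\|+\frac14\|\nabla\be\|^2$. Young's inequality gives \eqref{L2err}.

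If $\|\be\|_{L^3}\le\epsilon_0$, then $\|\bu-\bu_h^n\|_{L^3}\le2\epsilon_0$, so $\|\bu\cdot\nabla\bu\|\le\kappa_n\|\nabla\bu\|+\frac38\|A\bu\|$. Taking the squared norm of $\partial_t\bu+A\bu=P(\bff+\bg-\bu\cdot\nabla\bu)$ gives \eqref{H1u}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Suppose that $\tau\kappa_j^2\le\frac16$ for $0\le j<n$. Then \eqref{H1step} gives $\|\nabla\bu_h^n\|^2\le3Ge^{1+6\Lambda}$. By \eqref{kappa} and \eqref{cond}, $\tau\kappa_n^2\le C(\delta Ge^{1+6\Lambda})^2\le\frac16$ if $C_1$ is large. By induction these bounds hold for all $n$. Hence $E\le Ge^{C(1+\Lambda)}$, and $\delta E\le c_0$ if $C_1$ is large.

Let $\bu$ be the maximal strong solution and apply Lemma \ref{compare} with $\bg=\mathbf 0$, noting that $\be(0)=\mathbf 0$. On any interval $[0,T']$ on which $\bu$ exists and $\|\be\|_{L^3}\le\epsilon_0$, Gronwall's inequality and Lemma \ref{recon} give
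\[
\|\be\|^2\le\delta^2Ge^{C(1+\Lambda)},\qquad \|\nabla\bu\|^2+\|\nabla\be\|^2\le Ge^{C(1+\Lambda)} .
\]
Therefore $\|\be\|_{L^3}^2\le\delta Ge^{C(1+\Lambda)}\le\epsilon_0^2/4$ if $C_1$ is large. By continuity, these bounds hold as long as $\bu$ exists. Thus $\bu$ extends to $[0,T]$, and \eqref{err} follows from Lemma \ref{recon}.
\end{proof}

We shall also need a converse.

\begin{lemma}\label{converse}
Suppose that a strong solution exists on $[0,T]$ and that $T+G+\|\bu\|_{L^\infty H^1}\le K$. If $\delta\le c_K$, then $\max_n\|\bu_h^n\|_{H^1}\le C_K$.
\end{lemma}

\begin{proof}
Choose $\kappa_*=CK^2$ so large that $\kappa_0\le\kappa_*$ and $\|(|\bu(t)|-\kappa_*)_+\|_{L^3}\le\epsilon_0/2$ for all $t$. Suppose that $\kappa_j\le\kappa_*$ for $j<n$, and stop the scheme at $t_n$. By \eqref{H1step}, $\max_{j\le n}\|\nabla\bu_h^j\|\le C_K$, so $E+\Lambda\le C_K$. Lemma \ref{recon} and \eqref{L2err} give $\|\bu_h^n-\bu(t_n)\|\le C_K\delta$. Hence $\|\bu_h^n-\bu(t_n)\|_{L^3}\le C_K\delta^{1/2}\le\epsilon_0/2$, and $\kappa_n\le\kappa_*$. The lemma follows by induction.
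\end{proof}

\section{Proof of Theorem \ref{THM2}}\label{sec4}

The construction has three parts. A perturbation that the scheme cannot see is amplified by an unstable steady flow until the exact and numerical solutions differ by a fixed amount. This difference is then amplified further. Finally we apply a force that produces a singularity in a frame moving with the exact solution. The numerical solution moves so fast relative to that frame that the same force does not destroy its regularity.

Place the origin in $\Omega$ and replace $\bu$ and $\bff$ by $\ell\bu(\ell x,\ell^2t)$ and $\ell^3\bff(\ell x,\ell^2t)$. The mesh sizes become $h/\ell$ and $\tau/\ell^2$. Keeping the same letters, we may assume that $\ell=1$, that $\delta$ is as small as we wish, and that $\Omega$ contains a ball $B_R$ about the origin with $R$ as large as we wish. \emph{All constants in this section are independent of the dilation.} We have $\|\bv\|_{H^2}\le C(\|\bv\|+\|A\bv\|)$ on $\Hd^2$, and the Gagliardo--Nirenberg inequality
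\begin{equation}\label{GN}
\|\bv\|_{L^\infty}\le C\|\bv\|^{1/4}\|\nabla\bv\|_{L^6}^{3/4}
\end{equation}
for fields vanishing on $\partial\Omega$. Put
\[
\|\bff\|_*=\|\bff\|_{L^\infty L^2}+\sup_{I}\|\partial_t\bff\|_{L^2(I;L^2)},
\]
where $I$ ranges over subintervals of length at most one. It suffices to find $\bu^0\in\dot{\mathbf D}$ and $\bff$ such that the exact solution blows up by time $T$ and
\begin{equation}\label{goal}
T\le C\log(1/\delta),\qquad
\|\bu^0\|_{H^2}+\|\bff\|_*+\max_n\big(\|\bu_h^n\|_{H^1}+\|\bu_h^n\|_{L^\infty}\big)\le C .
\end{equation}

\subsection{Estimates that are uniform in the domain}

Let $\cB(\bv,\bw)=P(\bv\cdot\nabla\bw+\bw\cdot\nabla\bv)$. We have
\begin{equation}\label{Gol}
\cN(\bar\bm\pm\bw)=\cN(\bar\bm)+P(\bw\cdot\nabla\bw)\pm\bpsi,
\quad\text{where}\quad \bpsi=\partial_t\bw+A\bw+\cB(\bar\bm,\bw).
\end{equation}
Thus a solution of the linearized equation produces two solutions with the same force. This device is due to Golovkin; see \cite{DM}. Note that $\|\cB(\bar\bm,\bw)\|\le C\|\bar\bm\|_{H^2}\|\bw\|_{H^1}$. If $T'+\|\bar\bm\|_{W^{1,\infty}(0,T';H^2)}\le K$, then the energy estimates for the linear equation in \eqref{Gol} and for its time derivative give, on $(0,T')$,
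\begin{equation}\label{lin}
\|\bw\|_{L^\infty H^2}+\|\partial_t\bw\|_{L^\infty L^2}+\|\partial_t\bw\|_{L^2H^1}\le C_K\big(\|\bw(0)\|_{H^2}+\|\bpsi\|_*\big).
\end{equation}
Moreover, $\|\bw\cdot\nabla\bw\|_*$ is at most $C$ times the square of the left-hand side.

\begin{lemma}\label{perturb}
Let the domain be $\Omega$, any dilate of it, or $\R^3$. Let $\tilde\bv\in H^1(0,T';\Ld)\cap L^2(0,T';\Hd^2)$ satisfy $\int_0^{T'}(1+\|\tilde\bv\|_{L^\infty}^2+\|\nabla\tilde\bv\|_{L^6}^2)\dd t\le K$. If $\|\cN(\tilde\bv)-P\bff\|_{L^2L^2}\le c_K$, then there is a strong solution $\bv$ on $[0,T']$ with force $\bff$ and $\bv(0)=\tilde\bv(0)$, and
\[
\|\bv-\tilde\bv\|_{L^\infty H^1}+\|\bv-\tilde\bv\|_{L^2H^2}\le C_K\|\cN(\tilde\bv)-P\bff\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
The difference $\bz=\bv-\tilde\bv$ satisfies
\[
\|\partial_t\bz+A\bz\|\le\|\cN(\tilde\bv)-P\bff\|+C\big(\|\tilde\bv\|_{L^\infty}+\|\nabla\tilde\bv\|_{L^6}+\|A\bz\|\big)\|\bz\|_{H^1}.
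\]
As long as $\|\bz\|_{H^1}\le c$, testing with $\bz+A\bz$ gives
\[
\ddt\|\bz\|_{H^1}^2+\|A\bz\|^2\le C\big(1+\|\tilde\bv\|_{L^\infty}^2+\|\nabla\tilde\bv\|_{L^6}^2\big)\|\bz\|_{H^1}^2+C\|\cN(\tilde\bv)-P\bff\|^2 .
\]
The lemma follows by Gronwall's inequality and continuation.
\end{proof}

\begin{lemma}\label{discreg}
Suppose that $\|A_h\bu_h^0\|\le K$, that $\|\bu_h^n\|_{H^1}\le K$ for $0\le n<k$, and that $\|\bff\|_*\le K$ on $(0,t_k)$. If $\tau\le c_K$, then $Y_n+\|A_h\bu_h^n\|\le C_K$ for $1\le n\le k$, and
\[
\|\cN(\tilde\bu_h)-P\bff\|_{L^\infty(0,t_k;H^{-1})}\le C_K\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{kappa} and \eqref{H1step}, $\|\nabla\bu_h^k\|\le C_K$, and $\sum\tau Y_n\le C_K$ when $t_n$ ranges over a subinterval of $(0,t_k]$ of length at most one. Put $\bd^n=D_\tau\bu_h^n$. The first step of the scheme reads
\[
\bd^1+\tau A_h\bd^1+\tau P_h(\bu_h^0\cdot\nabla\bd^1)=P_h(\bff^1-\bu_h^0\cdot\nabla\bu_h^0)-A_h\bu_h^0,
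\]
and testing with $\bd^1$ gives $Y_1\le C_K$. For $n\ge2$ we apply $D_\tau$ to the scheme and test with $\bd^n$. The only nonlinear term that remains satisfies
\[
|(\bd^{n-1}\cdot\nabla\bu_h^{n-1},\bd^n)|\le K\|\bd^{n-1}\|_{L^6}\|\bd^n\|_{L^3}
\le\tfrac12\|\nabla\bd^{n-1}\|^2+\tfrac12\|\nabla\bd^n\|^2+C_K\|\bd^n\|^2 .
\]
Hence $Y_n\le Y_{n-1}+C_K\tau(Y_n+\|D_\tau\bff^n\|^2)$. For every $n$ there is $j\le n$ with $t_n-t_j\le1$ and $Y_j\le C_K$: take $j=1$ if $t_n\le1$, and use the bound on $\sum\tau Y_j$ otherwise. Summing from $j+1$ to $n$ gives $Y_n\le C_K$. The scheme and \eqref{conv} then bound $\|A_h\bu_h^n\|$.

Finally, the right-hand side of \eqref{resid}, with $\tilde\bu_h$ in place of $\hat\bu$, equals $\langle\cN(\tilde\bu_h)-P\bff^n,\bv\rangle$. By the bounds just proved it is at most $C_K\delta\|\nabla\bv\|$ in modulus. Also $\|\bff-\bff^n\|\le K\sqrt\tau$ on $(t_{n-1},t_n)$.
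\end{proof}

\subsection{An unstable flow and an invisible perturbation}

In spectral arguments all spaces are complexified.

\begin{lemma}\label{unstable}
There is a real divergence-free field $\bm\in C_0^\infty(\R^3)^3$ such that the operator $\Delta-\cB(\bm,\cdot)$ on $\R^3$ has a divergence-free eigenfunction $\bW\in H^2(\R^3)^3$ whose eigenvalue $\lambda_\infty$ has positive real part.
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance to the $x_3$-axis. Let $\mathcal Y$ be the space of axisymmetric, purely azimuthal fields $\bom\in L^2(\R^3)^3$, and let $\bW$ denote the Biot--Savart velocity of $\bom$. Albritton, Bru\'e and Colombo \cite[Sections 2 and 3]{ABC} construct an axisymmetric divergence-free field $\bar\bU\in C_0^\infty(\R^3)^3$ without swirl, supported away from the axis, such that the linearized Euler operator $\mathcal M_0+\mathcal K$,
\[
\mathcal M_0\bom=-\bar\bU\cdot\nabla\bom+\frac{\bar U_\varrho}{\varrho}\bom,\qquad
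\mathcal K\bom=-\bW\cdot\nabla\curl\bar\bU+\frac{W_\varrho}{\varrho}\curl\bar\bU,
\]
has an eigenvalue $\lambda_0$ on $\mathcal Y$ with $\re\lambda_0>0$. We add viscosity by the method of \cite[Section 3]{ABC}.

The operator $\mathcal K$ is compact by Rellich's theorem. Let $\mathcal M_\nu=\nu\Delta+\mathcal M_0$. Let $\varpi>0$ be smooth, equal to $1/\varrho$ near the support of $\bar\bU$, and constant outside a compact set. Then $\varpi\mathcal M_0\bom=-\bar\bU\cdot\nabla(\varpi\bom)$, so $\re(\varpi\mathcal M_\nu\bom,\varpi\bom)\le C\nu\|\varpi\bom\|^2$. Thus $(z-\mathcal M_\nu)^{-1}$ is uniformly bounded for $z$ near $\lambda_0$ and small $\nu$. It converges strongly to $(z-\mathcal M_0)^{-1}$ as $\nu\to0$, because the smooth compactly supported fields are a core for $\mathcal M_0$. Therefore $\mathcal T_\nu(z)=I-(z-\mathcal M_\nu)^{-1}\mathcal K$ converges in norm to $\mathcal T_0(z)$, uniformly near $\lambda_0$.

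By the analytic Fredholm theorem, $\mathcal T_0$ is invertible on a small circle about $\lambda_0$. If $\mathcal T_\nu$ were invertible on the whole disc along a sequence $\nu\to0$, the maximum principle would bound its inverse uniformly, and $\mathcal T_0(\lambda_0)$ would be invertible. Hence $\mathcal M_\nu+\mathcal K$ has an eigenvalue $z$ with $\re z>0$ for some $\nu>0$. The velocity of an eigenfunction satisfies $\bW\in L^6$, $\nabla\bW\in H^2$ and $z\bW=\nu\Delta\bW-\cB(\bar\bU,\bW)$, so $\bW\in H^2$. Take $\bm=\bar\bU/\nu$ and $\lambda_\infty=z/\nu$.
\end{proof}

Fix $\bm$, a ball $B_*$ about the origin containing its support, and $a=\frac12\re\lambda_\infty$. Let $L=-A-\cB(\bm,\cdot)$ on $\Omega$. Its form is uniformly bounded on $H^1$, and
\begin{equation}\label{numrange}
\re(L\bw,\bw)\le-\|\nabla\bw\|^2+C\|\bw\|_{L^2(B_*)}^2 .
\end{equation}
Hence the numerical range of $L$ lies in a fixed parabolic region $\re z\le C-c|\operatorname{Im}z|^2$, and $L$ generates an analytic semigroup with
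\begin{equation}\label{smooth}
\|e^{tL}\bv\|\le Ct^{-1/2}\|\bv\|_{H^{-1}},\qquad \|e^{tL}\bv\|_{H^2}\le Ct^{-1}\|\bv\|\qquad(0<t\le2).
\end{equation}

\begin{lemma}\label{dich}
There are $0<\gamma<\beta<a/(2r+18)$ such that the following holds for large $R$. The operator $L$ has an eigenvalue $\lambda$ with $\re\lambda\ge a$ and $|\lambda|\le C$. Moreover, there is a finite-rank spectral projection $Q$ of $L$ such that, for $t>0$,
\[
\|e^{-tL}Q\bv\|\le Ce^{-(\beta+\gamma)t}\|\bv\|_{H^{-1}},\qquad
\|e^{tL}(I-Q)\bv\|\le C(1+t^{-1/2})e^{(\beta-\gamma)t}\|\bv\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of eigenvalues with positive real part of the operator on $\R^3$. It is bounded. Since $\cB(\bm,\cdot)$ is compact from $H^1$ to $H^{-1}$, the analytic Fredholm theorem shows that $\Sigma$ has no accumulation point with positive real part.

We claim that, on each compact subset of $\{\re z>0\}\setminus\Sigma$, the resolvent $(z-L)^{-1}$ exists and is uniformly bounded on $\Ld$ for large $R$. Otherwise, as $L$ has compact resolvent, there are domains with $R_j\to\infty$, points $z_j\to z$ in the compact set, and fields with $\|\bw_j\|=1$ and $\|(z_j-L_j)\bw_j\|\to0$. By \eqref{numrange}, the $\bw_j$ are bounded in $H^1$ and $\|\bw_j\|_{L^2(B_*)}\ge c$. A weak limit of their extensions by zero is then a nonzero eigenfunction on $\R^3$ with eigenvalue $z$, a contradiction.

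Apply the claim to a circle about $\lambda_\infty$ of radius less than $a$ that avoids $\Sigma$. If $L$ had no eigenvalue inside it, the maximum principle would give $\|\bw\|\le C\|(\lambda_\infty-L)\bw\|$ for all $\bw\in\Hd^2$. For large $R$ this fails for a compactly supported divergence-free approximation of $\bW$ in $H^2$. This gives $\lambda$.

Now choose $\beta$ and $\gamma$ so that the strip $|\re z-\beta|\le\gamma$ avoids $\Sigma$, and let $Q$ be the Riesz projection for the spectrum in $\re z>\beta$. Write $e^{-tL}Q$ as a Dunford integral over a fixed rectangle whose left side lies on $\re z=\beta+\gamma$. Write $e^{tL}(I-Q)$ as an integral over a fixed segment of $\re z=\beta-\gamma$, continued by two rays into the left half-plane that stay outside the parabolic region. The resolvent is uniformly bounded on these contours. This gives the bounds $Ce^{-(\beta+\gamma)t}$ for $t\ge0$ and $Ce^{(\beta-\gamma)t}$ for $t\ge\frac12$ on the respective operator norms in $\Ld$. Combining them with \eqref{smooth} proves the lemma.
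\end{proof}

\begin{lemma}\label{seed}
For large $R$ and small $\delta$ there are real $\bzeta\in\dot{\mathbf D}$ and $\bpsi\in C_0^\infty((0,\tau);\Ld)$ with
\[
R_h\bzeta=\mathbf 0,\qquad\int_0^\tau\bpsi\dd t=\mathbf 0,\qquad\|\bzeta\|_{H^2}+\|\bpsi\|_*\le C\delta,
\]
such that the solution of $\partial_t\bw=L\bw+\bpsi$, $\bw(0)=\bzeta$, satisfies $\|\bw(t)\|\ge c\,\delta^{r+8}e^{at}$ for $t\ge\tau$.
\end{lemma}

\begin{proof}
Let $\bphi$ be an eigenfunction of $L^*$ with eigenvalue $\bar\lambda$ and $\|\bphi\|=1$. For $t\ge\tau$,
\[
(\bw(t),\bphi)=e^{\lambda t}Z,\qquad Z=(\bzeta,\bphi)+\int_0^\tau e^{-\lambda t'}(\bpsi(t'),\bphi)\dd t' .
\]
It suffices to achieve $|Z|\ge c\,\delta^{r+8}$.

Suppose first that $\sqrt\tau\ge h$. Let $\bphi_1$ be the real or the imaginary part of $\bphi$, chosen so that $|(\bphi_1,\bphi)|\ge\frac12$. Fix a nonnegative $\vartheta\in C_0^\infty(0,1)$ with integral one, and take $\bzeta=\mathbf 0$ and $\bpsi=\tau^2\vartheta'(t/\tau)\bphi_1$. Integration by parts gives
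\[
Z=\lambda\tau^3(\bphi_1,\bphi)\int_0^\tau e^{-\lambda t}\vartheta(t/\tau)\dd t,
\]
so $|Z|\ge c\tau^4\ge c\delta^8$.

Suppose next that $h>\sqrt\tau$. By \eqref{numrange}, $\|\bphi\|_{H^1}\le C$ and $\|\bphi\|_{L^2(B_*)}\ge c$. There is a fixed $R_1$ such that $\sup_{B_{R_1}}|\nabla^r\curl\bphi|\ge1/R_1$ for all large $R$. Otherwise a weak limit of such eigenfunctions would be a nonzero divergence-free field in $H^1(\R^3)^3$ whose curl is a polynomial, hence zero, which is impossible. Choose $x_1\in B_{R_1}$, a multi-index $|\alpha|=r$ and an index $j$ with $|\partial^\alpha(\curl\bphi)_j(x_1)|\ge c$. By interior regularity for the stationary Stokes system, $\bphi$ is uniformly bounded in $C^{r+2}(B_{R_1+1})$.

A tetrahedron containing $x_1$ contains a ball of radius $ch$. Let $\varphi_h\ge0$ be a standard mollifier of integral one supported in this ball, and let $\mathbf i_j$ be the $j$th coordinate vector. Take
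\[
\bpsi=\mathbf 0,\qquad\bzeta=h^{r+6}\,\partial^\alpha\curl(\varphi_h\mathbf i_j).
\]
Then $\|\bzeta\|_{H^2}\le Ch^{3/2}$. Each $\bv_h\in\mathring{\mathbf X}_h$ is a polynomial of degree at most $r$ on the ball, so integration by parts gives $(\nabla\bzeta,\nabla\bv_h)=0$. Finally,
$|Z|=h^{r+6}\big|\int\varphi_h\,\partial^\alpha(\curl\bphi)_j\dd x\big|\ge ch^{r+6}$ for small $h$.
\end{proof}

\subsection{Separation of the exact and numerical solutions}\label{sec:sep}

We shall choose constants $\eta$, $\theta$, $S$, $\sigma$ in this order, independently of the domain and the mesh. The upper bound on $\delta$ is chosen last.

Let $\bw$ be as in Lemma \ref{seed}. By \eqref{Gol}, $\bu^\pm=\bm\pm\bw$ are strong solutions with initial values $\bm\pm\bzeta\in\dot{\mathbf D}$ and forces
\[
\bff^\pm=\cN(\bm)+P(\bw\cdot\nabla\bw)\pm\bpsi .
\]
These two problems have \emph{the same numerical solution}, with $\bu_h^0=R_h\bm$. Put
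\[
\bz=\tilde\bu_h-\bm,\qquad \bd^\pm=\bu^\pm-\tilde\bu_h=\pm\bw-\bz,\qquad D(t)=\|\bd^+(t)\|+\|\bd^-(t)\| .
\]
Then $\|\bw\|\le D/2$, $\|\bz\|\le D/2$ and $D(0)\le C\delta$. Let $\eta\in(0,1)$ be small; until it is fixed, constants do not depend on it. Let $k\ge1$ be the first index with $D(t_k)\ge\eta$. By Lemma \ref{seed} and the choice of $\beta$, for small $\delta$,
\begin{equation}\label{tk}
t_k\le\frac{r+9}{a}\log\frac1\delta,\qquad \delta e^{\beta t_k}\le\delta^{1/2}.
\end{equation}

Since $\|\bw(t_n)\|\le1$ for $n<k$, \eqref{smooth} and \eqref{lin} show that, on $(0,t_k)$,
\[
\|\bw\|_{L^\infty H^2}+\|\partial_t\bw\|_{L^\infty L^2}+\|\bff^\pm\|_*\le C .
\]
We claim that $\|\bu_h^n\|_{H^1}\le\|\bm\|_{H^1}+1$ for $n\le k$. This holds for $n=0$. If it holds for all indices below some $n\le k$, then Lemma \ref{discreg} gives $\|D_\tau\bu_h^n\|+\|A_h\bu_h^n\|\le C$. Hence $\|\bu_h^n-R_h\bm\|\le\eta/2+C\delta\le\eta$. Since $A_hR_h\bm=P_hA\bm$,
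\[
\|\nabla(\bu_h^n-R_h\bm)\|^2\le\|\bu_h^n-R_h\bm\|\,\|A_h(\bu_h^n-R_h\bm)\|\le C\eta .
\]
This proves the claim for small $\eta$. Thus Lemma \ref{discreg} applies up to $t_k$. In particular $D\le2\eta$ and $\|\nabla\bz\|_{L^6}\le C$ on $[0,t_k]$.

The differences satisfy $\partial_t\bd^\pm=L\bd^\pm+\bg^\pm$ with
\[
\bg^\pm=\bff^\pm-\cN(\tilde\bu_h)+P(\bz\cdot\nabla\bz-\bw\cdot\nabla\bw).
\]
By Lemma \ref{discreg} and \eqref{GN},
\[
\|\bg^\pm\|_{H^{-1}}\le C\delta+\|\bz\|_{L^\infty}\|\bz\|+\|\bw\|_{L^\infty}\|\bw\|\le C\delta+C\eta^{1/4}D .
\]
As in the Lyapunov--Perron method, we integrate the unstable component backward from $t_k$ and the remainder forward from $0$:
\begin{align*}
\bd^\pm(t)={}&e^{(t-t_k)L}Q\bd^\pm(t_k)-\int_t^{t_k}e^{(t-t')L}Q\bg^\pm(t')\dd t'\\
&+e^{tL}(I-Q)\bd^\pm(0)+\int_0^te^{(t-t')L}(I-Q)\bg^\pm(t')\dd t' .
\end{align*}
Let $D_*=\max_{0\le t\le t_k}e^{\beta(t_k-t)}D(t)$, so that $D_*\ge\eta$. Lemma \ref{dich} and \eqref{tk} yield
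\[
D_*\le C\big(\|Q\bd^+(t_k)\|+\|Q\bd^-(t_k)\|\big)+C\delta^{1/2}+C\eta^{1/4}D_* .
\]
For small $\eta$ and then small $\delta$, we conclude that
\begin{equation}\label{Qd}
\|Q\bd^\pm(t_k)\|\ge c\eta\quad\text{for at least one sign.}
\end{equation}
We fix that sign and set $\bu=\bu^\pm$ and $\bff=\bff^\pm$ on $[0,t_k]$.

Move the origin of time to $t_k$, and let $\bv_0=A^{-1}A_h\bu_h^k$. Then $R_h\bv_0=\bu_h^k$. Applying both estimates in \eqref{Ritz}, the first to $\bv_0-\bu_h^k$, gives $\|\bv_0-\bu_h^k\|\le Ch^2$, and hence $\|\bv_0\|_{H^2}\le C$. From now on the scheme computes the numerical solution with initial value $\bv_0$. So we need a force under which the solution starting at $\bu(0)$ blows up and the solution starting at $\bv_0$ does not.

We first enlarge their difference. Set
\[
\bm_0=\tfrac12(\bu(0)+\bv_0),\qquad\bw_0=\tfrac12(\bu(0)-\bv_0),\qquad\bar\bm(t)=\bm+(1-t)_+^2(\bm_0-\bm).
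\]
The fields $\bm_0-\bm$ and $\bw_0$ are bounded by $C$ in $H^2$ and by $C\eta$ in $L^2$, and $\|Q\bw_0\|\ge c\eta$ by \eqref{Qd}. Let $\bw$ now denote the solution of $\partial_t\bw+A\bw+\cB(\bar\bm,\bw)=\mathbf 0$ with $\bw(0)=\bw_0$. By \eqref{Gol},
\begin{equation}\label{phase2}
\bu=\bar\bm+\bw\quad\text{and}\quad\bv=\bar\bm-\bw\quad\text{have the common force}\quad\bff=\cN(\bar\bm)+P(\bw\cdot\nabla\bw).
\end{equation}
On $[0,1]$ the energy estimate gives $\|\bw\|\le C\eta$, so $\|\cB(\bar\bm-\bm,\bw)\|_{H^{-1}}\le C\eta^{5/4}$ by \eqref{GN}. For $t\ge1$,
\[
Q\bw_0=e^{-tL}Q\bw(t)+\int_0^1e^{-t'L}Q\,\cB(\bar\bm-\bm,\bw)(t')\dd t',
\]
and therefore $c\eta\le Ce^{-\beta t}\|\bw(t)\|+C\eta^{5/4}$. We now fix $\eta$ so small that this gives $\|\bw(t)\|\ge ce^{\beta t}$ for $t\ge1$.

For large $S$, let $t_S$ be the first time at which $e^{-\beta t/2}\|\bw(t)\|=S$. Then $2<t_S\le C_S$. Put $\bb=\bw(t_S)$. The derivative of $e^{-\beta t}\|\bw(t)\|^2$ at $t_S$ is nonnegative, so \eqref{numrange} gives
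\[
\tfrac\beta2\|\bb\|^2\le(L\bb,\bb)\le C\|\bb\|_{L^2(B_*)}^2 .
\]
Also $\|\bb\|_{H^2}\le C\|\bw(t_S-1)\|\le C\|\bb\|$ by \eqref{smooth}. Hence there is $x_0\in B_*$ with
\begin{equation}\label{x0}
cS\le c\|\bb\|_{H^2}\le|\bb(x_0)|\le C_S ,
\end{equation}
where $c$ does not depend on $S$. We use \eqref{phase2} on $[0,t_S]$. There, by \eqref{lin}, $\|\bff\|_*+\|\bu\|_{L^\infty H^2}+\|\bv\|_{L^\infty H^2}\le C_S$.

\subsection{Blowup of the exact solution}

We use the following theorem of OpenAI \cite{OpenAI}, in the form proved in \cite[Corollary 1.3]{LR}.

\begin{theorem}[\cite{OpenAI,LR}]\label{blow}
There exist $\bar t\in(0,1)$, a force $\bF\in C_0^\infty(\R^3\times(0,\infty))^3$, and a smooth solution $\bU$ of \eqref{NS1}--\eqref{NS2} on $\R^3\times[0,1)$ with $\mu=1$ and force $\bF$, such that $\|\bU(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$. The velocity and pressure vanish for $t\le\bar t$ and outside a fixed compact subset of $\R^3$.
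\end{theorem}

The same force is harmless if it travels fast enough.

\begin{lemma}\label{sweep}
There is $V>0$ such that the equations on $\R^3$ with zero initial value and force $\bF(x-tV\mathbf i_1,t)$ have a strong solution $\bY$ on $[0,2]$.
\end{lemma}

\begin{proof}
The solution $\bZ$ of the Stokes equations with these data has the Fourier transform
\[
\widehat\bZ(\omega,t)=\int_0^te^{-|\omega|^2(t-t')}e^{-it'V\omega_1}\,\widehat{P\bF}(\omega,t')\dd t' .
\]
It is dominated by a fixed rapidly decreasing function of $\omega$. By the Riemann--Lebesgue lemma it tends to zero as $V\to\infty$ whenever $\omega_1\ne0$. Thus $\bZ\to\mathbf 0$ in $L^4(0,2;H^2)$, and $\bZ\cdot\nabla\bZ\to\mathbf 0$ in $L^2(0,2;L^2)$. Apply Lemma \ref{perturb} with $\tilde\bv=\bZ$.
\end{proof}

Fix $V$. Regard the states $\bu_1=\bm+\bb$ and $\bv_1=\bm-\bb$ reached at time $t_S$ as time-independent fields, so that $\cN(\bu_1)-\cN(\bv_1)=-2L\bb$. Let $\epsilon=V/(2|\bb(x_0)|)$. By \eqref{x0}, $c_S\le\epsilon\le C/S$ and
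\[
\|\bu_1\|_{H^2}+\|\bv_1\|_{H^2}+\|\cN(\bu_1)-\cN(\bv_1)\|\le C/\epsilon .
\]
We temporarily rescale velocities to $\epsilon\bu(x_0+\epsilon x,t_S+\epsilon^2t)$. The new domain contains $B_{1/\epsilon}$. After a rotation of the coordinates, the values $\xi$ and $\xi'$ of $\bu_1$ and $\bv_1$ at the origin satisfy $\xi-\xi'=V\mathbf i_1$. In the new variables,
\begin{equation}\label{resc}
\begin{gathered}
\|\bu_1\|_{L^\infty}+\|\bv_1\|_{L^\infty}\le C,\qquad \|\cN(\bu_1)-\cN(\bv_1)\|\le C\epsilon^{1/2},\\
\|\nabla\bu_1\|_{L^6}+\|\nabla^2\bu_1\|+\|\nabla\bv_1\|_{L^6}+\|\nabla^2\bv_1\|\le C\epsilon^{1/2}.
\end{gathered}
\end{equation}
By Morrey's inequality, on each fixed ball $B_\varrho$,
\begin{equation}\label{Morrey}
\|\bu_1-\xi\|_{H^2(B_\varrho)}+\|\bv_1-\xi'\|_{H^2(B_\varrho)}\le C_\varrho\,\epsilon^{1/2}.
\end{equation}

We insert the singular solution after making the flow locally constant; a related gluing is used in \cite{CCN}. Fix $\varrho$, independent of $\epsilon$, so that $B_\varrho$ contains the support of $\bU(\cdot-t\xi,t)$ for $t<1$. Cutting off $\xi-\bu_1$ and correcting the divergence on an annulus with the Bogovski\u{\i} operator gives a divergence-free field $\bz_1$, supported in $\overline B_{2\varrho}$, with $\bu_1+\bz_1=\xi$ on $B_\varrho$ and $\|\bz_1\|_{H^2}\le C\epsilon^{1/2}$. Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi(t)=1$ for $t\ge\bar t$. Define
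\begin{align*}
\bu&=\bu_1+\chi(t)\bz_1+\bU(x-t\xi,t)&&(0\le t<1),\\
\bff&=\cN(\bu_1+\chi\bz_1)+P[\bF(x-t\xi,t)]&&(0\le t\le2).
\end{align*}
The field $\bu_1+\chi\bz_1$ equals $\xi$ wherever $\bU(x-t\xi,t)\ne\mathbf 0$. Hence $\cN(\bu)=\bff$ by Galilean invariance, and $\|\bu(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$. By \eqref{resc},
\begin{equation}\label{fclose}
\big\|\bff-\cN(\bv_1)-P[\bF(x-t\xi,t)]\big\|\le C\epsilon^{1/2}.
\end{equation}

We next show that the solution starting at $\bv_1$ survives. For $\theta\in(0,1)$ choose a smooth divergence-free field $\bY_\theta$ with compact support in $\R^3\times[0,2]$ and $\bY_\theta(0)=\mathbf 0$, within distance $\theta$ of $\bY$ in $H^1(0,2;L^2)\cap L^2(0,2;H^2)$. For small $\epsilon$ the field
\[
\tilde\bv=\bv_1+\tilde\bY,\qquad\tilde\bY(x,t)=\bY_\theta(x-t\xi',t),
\]
takes values in $\Hd^2$, and
\[
\cN(\tilde\bv)=\cN(\bv_1)+P\big[(\partial_t\bY_\theta-\Delta\bY_\theta+\bY_\theta\cdot\nabla\bY_\theta)(x-t\xi',t)\big]+\cB(\bv_1-\xi',\tilde\bY).
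\]
Since $\xi'+V\mathbf i_1=\xi$, the middle term is within $C\theta$ of $P[\bF(x-t\xi,t)]$ in $L^2L^2$. With \eqref{Morrey} and \eqref{fclose} we obtain
\[
\|\cN(\tilde\bv)-\bff\|_{L^2L^2}\le C\theta+C_\theta\,\epsilon^{1/2}.
\]
By \eqref{resc}, $\tilde\bv$ satisfies the first hypothesis of Lemma \ref{perturb} with $K$ independent of $\theta$ and $\epsilon$. We fix $\theta$ small and then $S$ large. The lemma gives a strong solution $\bv$ on $[0,2]$ with initial value $\bv_1$ and force $\bff$, at distance at most $C$ from $\tilde\bv$ in $L^\infty H^1\cap L^2H^2$.

As $S$ is now fixed, $\epsilon\ge c$, and undoing the last rescaling changes all norms by bounded factors. Together with \eqref{phase2}, we have a force on $[0,T_1]$, where $T_1=t_S+2\epsilon^2\le C$. The solution $\bu$ blows up at $t_S+\epsilon^2$, while the solution $\bv$ with initial value $\bv_0$ is bounded by $C$ in $L^\infty(0,T_1;H^1)\cap L^2(0,T_1;H^2)$. The force satisfies $\|\bff\|_*\le C$ on each of $(-t_k,0)$, $(0,t_S)$ and $(t_S,T_1)$, but it may jump at $0$ and $t_S$.

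To remove a jump $\bJ=\bff(t_*+)-\bff(t_*-)$ at $t_*\in\{0,t_S\}$, take $0<\sigma<\min\{1,\bar t\epsilon^2\}$ and put
\[
\by_*(t)=\Big(1-\frac{t-t_*}{\sigma}\Big)_+^2\int_{t_*}^te^{-(t-t')A}\bJ\dd t'\quad(t\ge t_*),
\qquad \by_*(t)=\mathbf 0\quad(t<t_*).
\]
Then $\|\by_*\|_{H^2}+\|(\partial_t+A)\by_*\|\le C$ uniformly in $\sigma$, and $\|\partial_t\by_*\|_{L^2H^1}\le C_\sigma$. For $t\ge t_*$ the function $(\partial_t+A)\by_*$ is Lipschitz with values in $\Ld$, and it equals $\bJ$ at $t_*$. On $(t_*,t_*+\sigma)$ we replace $\bu$ by $\bu-\by_*$ and $\bff$ by $\cN(\bu-\by_*)$. After both replacements the force is continuous, $\|\bff\|_*\le C_\sigma$ on $(-t_k,T_1)$, and the exact solution still blows up. The force is unchanged for negative times, and it has changed by at most $C\sqrt\sigma$ in $L^2(0,T_1;L^2)$. Fix $\sigma$ so small that, by Lemma \ref{perturb}, the solution with initial value $\bv_0$ still exists on $[0,T_1]$ and is bounded by $C$ in $H^1$.

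For small $\delta$ there is a grid point in $[t_S+\epsilon^2,T_1]$, which we take as the final time. Since $\bu_h^k=R_h\bv_0$, Lemma \ref{converse} gives $\|\bu_h^n\|_{H^1}\le C$ for $k\le n\le N$. For $n\le k$ this bound was proved in Section \ref{sec:sep}. Lemma \ref{discreg} on the whole interval, with \eqref{Sob} and \eqref{GN}, then gives $\|\bu_h^n\|_{L^\infty}\le C$. Returning to the original origin of time, we have $T\le t_k+C\le C\log(1/\delta)$ by \eqref{tk}. This proves \eqref{goal} and Theorem \ref{THM2}.\qed

\begin{remark}
Theorem \ref{blow} was used only in the last subsection. Without it, \eqref{Qd} already gives an error $\|\bu(t_k)-\bu_h^k\|\ge c$ at a time when $\Lambda_q+G\le C\log(1/\delta)$. So the exponential factor in \eqref{err} is necessary even for solutions that stay smooth.
\end{remark}

\section{Proof of Theorem \ref{THM3}}\label{sec5}

We make an exact solution follow the numerical one by a small feedback force on the low modes, and then absorb this force into the perturbation. Such feedback comes from data assimilation \cite{AOT}; see \cite{FMT} for observations at discrete times and \cite{BP} for the three-dimensional equations. Absorbing it into a random force is the idea of generalized coupling, used for discretizations of two-dimensional stochastic flows in \cite{GM}.

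Let $G_1=1+G$. By \eqref{kappa} there is $\bar\kappa=CM_1$ such that $\kappa_n\le\bar\kappa$ for $0\le n\le N$ whenever $\|\bu_{h,\tau}\|_{L^\infty L^q}\le M$. Put $\gamma=8\bar\kappa^2$, and let $\Pi$ be the orthogonal projection onto the Stokes eigenfunctions with eigenvalue at most $2\gamma$. Let $\theta$ be a multiple of $\tau$ with $c_*/2\le\gamma\theta\le c_*$, where $c_*$ is a small constant fixed below. Such a multiple exists if $C_3$ is large. Let $T_j=\min\{j\theta,T\}$ and $I_j=(T_j,T_{j+1}]$. We define $\cF$ as the space of functions that take values in the range of $\Pi$ and are constant on each $I_j$. Comparison with the Dirichlet Laplacian shows that $\Pi$ has rank at most $C\gamma^{3/2}$, which gives the bound on $d$.

\subsection{A measure-preserving change of the force}

For $\bg\in\cF$, let $\hat\bu$ be the reconstruction of the numerical solution with force $\bff+\bg$. We define $\bg'\in\cF$ successively on $I_0,I_1,\dots$, writing $\bu$ for the strong solution with force $\bff+\bg+\bg'$ and $\be=\bu-\hat\bu$. On $I_j$ we set
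\begin{equation}\label{feedback}
\bg'=-\gamma\Pi\be(T_j),
\end{equation}
provided that $\bu$ exists on $[0,T_j]$ and that this choice keeps $\|\bg'\|_{L^2(0,T_{j+1};L^2)}\le\varepsilon$. Otherwise we set $\bg'=\mathbf 0$ on $I_j$.

By Lemma \ref{perturb}, existence of a strong solution is an open condition on the force, and the solution depends continuously on it. So $\bg'|_{I_j}$ is a Borel function of $\bg|_{I_0},\dots,\bg|_{I_{j-1}}$. The triangular map $\Psi(\bg)=\bg+\bg'$ is therefore a bijection of $\cF$, and it preserves Lebesgue measure by Fubini's theorem. By construction, $\|\Psi(\bg)-\bg\|_{L^2L^2}\le\varepsilon$.

\begin{lemma}\label{shadow}
If $\bg\in\mathcal S$ and $\|\bg\|_{L^2L^2}\le1$, then $\Psi(\bg)\in\mathcal R$.
\end{lemma}

The lemma implies the theorem. For (i), $\Psi^{-1}(\mathbf 0)$ has norm at most $\varepsilon$, so it lies in $\mathcal S$, and hence $\mathbf 0\in\mathcal R$. For (ii), let $\cF_\sigma$ be the centered ball of radius $\sigma$. Then $\Psi(\mathcal S\cap\cF_{\sigma-\varepsilon})\subset\mathcal R\cap\cF_\sigma$, and $\cF_\sigma\setminus\cF_{\sigma-\varepsilon}$ has probability $1-(1-\varepsilon/\sigma)^d\le d\varepsilon/\sigma$.

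\subsection{Proof of Lemma \ref{shadow}}

We apply Section \ref{sec3} with the force $\bff+\bg$. The discrete energy inequality and Poincar\'e's inequality give $\sum\tau\|\nabla\bu_h^n\|^2\le CG_1$. Hence $E\le CM_1^2G_1$ and, by \eqref{kappa}, $\Lambda\le CM_1G_1$. For large $C_3$ we have $\delta E\le c_0$. Since $G_1\le M_1$, Lemma \ref{recon} gives
\[
\|\brho\|_{L^2\dot H^{-1}}^2\le C\delta^2M_1^2G_1 .
\]

Assume that \eqref{feedback} is used on $I_0,\dots,I_j$ and that $\|\be\|_{L^3}\le\epsilon_0/2$ on $[0,T_j]$. This is true for $j=0$, since $\be(0)=\mathbf 0$. Let $t\le T_{j+1}$ be such that $\bu$ exists and $\|\be\|_{L^3}\le\epsilon_0$ on $[0,t]$. Write $\bar\be=\be(T_i)$ on $I_i$, and put
\[
X=\|\nabla\be\|^2+\gamma\|\be\|^2+\gamma\|\Pi\bar\be\|^2 .
\]
We have
\[
2(\bg',\be)=\gamma\|\Pi(\be-\bar\be)\|^2-\gamma\|\Pi\be\|^2-\gamma\|\Pi\bar\be\|^2,\qquad
\gamma\|\be\|^2\le\gamma\|\Pi\be\|^2+\tfrac12\|\nabla\be\|^2 .
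\]
Since $4\kappa_n^2\le\gamma/2$, inequality \eqref{L2err} becomes
\begin{equation}\label{nudge}
\ddt\|\be\|^2+\tfrac12X\le4\|\brho\|_{\dot H^{-1}}^2+\gamma\|\Pi(\be-\bar\be)\|^2 .
\end{equation}
The nonlinear terms in \eqref{erreq} are bounded in $\dot H^{-1}$ by
$\|(|\bu|+|\hat\bu|)|\be|\|\le2\bar\kappa\|\be\|+\|\nabla\be\|$, and $\Pi$ has norm at most $\sqrt{2\gamma}$ from $\dot H^{-1}$ to $L^2$. Hence $\|\Pi\partial_t\be\|^2\le C\gamma(X+\|\brho\|_{\dot H^{-1}}^2)$, and
\[
\gamma\int_0^t\|\Pi(\be-\bar\be)\|^2\dd t'\le\gamma\theta^2\int_0^t\|\Pi\partial_t\be\|^2\dd t'
\le Cc_*^2\int_0^t\big(X+\|\brho\|_{\dot H^{-1}}^2\big)\dd t' .
\]
Fix $c_*$ with $Cc_*^2\le\frac14$. Integrating \eqref{nudge}, we obtain
\begin{equation}\label{poly}
\|\be(t)\|^2+\int_0^tX\dd t'\le C\delta^2M_1^2G_1 .
\end{equation}

The force $\bff+\bg+\bg'$ has squared norm at most $CG_1$ in $L^2L^2$, so the energy inequality gives $\int_0^t\|\nabla\bu\|^2\dd t'\le CG_1$. Integrating \eqref{H1u} then gives $\|\nabla\bu(t)\|^2\le CM_1^2G_1$. By \eqref{poly} and Lemma \ref{recon},
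\[
\|\be(t)\|_{L^3}^2\le C\delta M_1^2G_1\le C/C_3\le\epsilon_0^2/4
\]
for large $C_3$. By continuation, $\bu$ exists and all these bounds hold up to $T_{j+1}$. Finally, \eqref{poly} gives
\[
\|\bg'\|_{L^2(0,T_{j+1};L^2)}^2+\theta\gamma^2\|\be(T_{j+1})\|^2\le C\gamma\delta^2M_1^2G_1\le\varepsilon^2
\]
for large $C_3$, so \eqref{feedback} is also used on $I_{j+1}$. By induction $\bu$ exists on $[0,T]$, that is, $\Psi(\bg)\in\mathcal R$. This proves Lemma \ref{shadow} and Theorem \ref{THM3}.\qed

\end{document}
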